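\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def\ZZ{\mathbb Z}\def\CC{\mathbb C}\def\RR{\mathbb R}
\def\cK{\mathcal K}\def\fn{\mathfrak n}\def\ot{\otimes}
\def\tr{\mathrm{tr}}
\def\pf{\noindent{\it Proof.} }

\begin{document}

\title{On the asymptotics of Kronecker coefficients:\\ stable facets in almost every format}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manivel proved that the Kronecker polyhedron of format $(a,b,ab)$ has facets on which every triple with a non zero Kronecker coefficient is stable. We prove that such facets exist in all but finitely many formats $(a,b,c)$, and in every cubic format $(n,n,n)$ with $n\ge 5$. We also answer a question of Manivel on the arithmetic of stable facets: the obstruction to the non vanishing of Kronecker coefficients can be any finite abelian group.
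\end{abstract}

\section{Introduction}

The Kronecker coefficient $g(\alpha,\beta,\gamma)$ is the multiplicity of the Specht module $[\gamma]$ in $[\alpha]\ot[\beta]$. Murnaghan noticed that it becomes constant when the first rows of the three partitions grow together. Stembridge \cite{stem} proposed to look for all the directions in which this happens.

\medskip\noindent{\bf Definition.} {\it A triple of partitions $\xi=(\alpha,\beta,\gamma)$ is} stable {\it if $g(\xi)\ne 0$ and, for every triple $\zeta$, the sequence $g(\zeta+k\xi)$ is eventually constant.}

\medskip By theorems of Stembridge and of Sam and Snowden \cite{ss} (see also \cite{par}), $\xi$ is stable if and only if $g(k\xi)=1$ for all $k\ge 1$.

The triples of lengths at most $a,b,c$ with $g(\xi)\ne 0$ form a finitely generated semigroup. It spans the Kronecker polyhedron $PKron_{a,b,c}$, a cone in the subspace $\Lambda\subset\RR^{a+b+c}$ defined by $|\alpha|=|\beta|=|\gamma|$. We call $(a,b,c)$ the {\it format}. Up to symmetry and trivial cases, one has $2\le a\le b\le c\le ab$. We call a face {\it stable} if all its triples with $g(\xi)\ne0$ are stable. A stable facet is a family of stable triples with $a+b+c-3$ parameters, the largest possible number.

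The general constructions of stable faces that we know of take place in the format $(a,b,ab)$. Manivel \cite{ak1} and Vallejo \cite{val} found the additive faces, which have dimension $ab$, and Pelletier \cite{pel} found other stable faces of that dimension. In \cite{ak2} Manivel proved that a face containing an additive face is stable exactly when it is {\it strongly simplicial}. He deduced that $PKron_{a,b,ab}$ always has stable facets.

This says little when $c$ is much smaller than $ab$. For example, a strongly simplicial face (as described in Lemma \ref{standard} below) meets $PKron_{n,n,n}$ in dimension at most $\lceil 3n/2\rceil$, while a facet has dimension $3n-3$. Our main result removes the restriction on the format.

\begin{theo}\label{main}
Let $2\le a\le b\le c\le ab$. If $c\ge 200$, then $PKron_{a,b,c}$ has a stable facet. The same holds, without the lower bound on $c$, in each of the following cases:
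$$a=2,\qquad c\ge b+2a-2,\qquad c\le 3b-38,\qquad a=b=c\ne 4.$$
\end{theo}

So only finitely many formats can fail to have a stable facet. We do not determine which of the remaining ones are true exceptions.

The facets of $PKron_{a,b,c}$ can be characterized geometrically \cite{bri,res,vw}, and they have been computed up to the format $(7,7,7)$ \cite{bdr}. Whether a given facet is stable can be read off a formula of Baldoni and Vergne \cite{bv}. The difficulty is to produce stable facets in all the formats at once. We first extend Manivel's criterion from additive faces to arbitrary regular stable faces (Proposition \ref{local}). We then introduce operations that carry stable faces from one format to another, and that only involve sums of finite multisets.

For the format $(a,b,ab)$, the same tools characterize the stable facets among all facets, whether or not they contain an additive face (Corollary \ref{class}). They also give factorially many stable facets, where \cite{ak2} gave exponentially many. This determines the order of growth of the total number of facets.

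\begin{theo}\label{count}
For $m\ge 5$, the cone $PKron_{m,m,2m-5}$ has at least $m!$ stable facets. The number of facets of $PKron_{n,n,n}$ is $n^{\Theta(n)}$.
\end{theo}

Finally, the non zero Kronecker coefficients on a strongly simplicial face $F$ are supported on a lattice $L_F$. Let $\Gamma_F$ be the quotient by $L_F$ of the lattice of integral points in the span of $F$. Manivel asks in \cite[\S 2.2]{ak2} whether this finite group can be non trivial.

\begin{theo}\label{arith}
Every finite abelian group is isomorphic to $\Gamma_F$ for some strongly simplicial facet $F$. Moreover, for every $m\ge 2$ there is a triple $\xi$ of partitions of size $O(\log^4m)$ such that
$$g(k\xi)=1\ \text{ if $m$ divides $k$},\qquad g(k\xi)=0\ \text{ otherwise}.$$
\end{theo}

Kronecker coefficients are well known not to be saturated \cite{bor,imw}. Theorem \ref{arith} shows that for partitions of $n$, the least $k$ such that $g(k\xi)\ne0$ can exceed $\exp(\kappa n^{1/4})$ for some constant $\kappa>0$.

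\section{Stable facets}

\subsection{The moment map method}

Write $\cK=PKron_{a,b,c}$. The function $k\mapsto g(k\xi)$ is a quasipolynomial. Its degree is constant on the relative interior of a face $F$, and is not larger on the boundary \cite[\S 3.1]{ak2}. We denote it by $\deg F$. Since $g(k\xi)$ is unbounded when $g(\xi)\ge2$ \cite{stem}, a face is stable if and only if it has degree zero.

Let $V=\CC^a\ot\CC^b\ot\CC^c$, with orthonormal basis $e_i\ot f_j\ot h_k$. The Lie algebra $\mathfrak{gl}_a\oplus\mathfrak{gl}_b\oplus\mathfrak{gl}_c$ acts on $V$. Let $\fn$ be its strictly lower triangular subalgebra, and $T$ the compact diagonal torus. The moment map sends $\psi\in V$ to the triple $\rho(\psi)$ of Hermitian matrices such that $\tr(E\rho(\psi))=\langle E\psi,\psi\rangle$ for all $E$. We identify vectors with diagonal matrices.

A point of $\Lambda$ is {\it regular} if its three sequences are positive and strictly decreasing. A face is regular if it contains a regular point. A tensor $\psi$ is regular if $\rho(\psi)$ is diagonal and regular. We use two classical facts \cite{nm,sj}.
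\begin{itemize}
\item $\cK$ is the set of ordered spectra of the triples $\rho(\psi)$, for $\psi\in V$.
\item If $\xi\in\cK$ is integral and regular, then $\rho^{-1}(\xi)/T$ is homeomorphic to a projective variety, whose complex dimension is the degree of $k\mapsto g(k\xi)$.
\end{itemize}

A {\it form} is a triple $\tau=(x,y,z)\in\RR^{a+b+c}$, evaluated on $\Lambda$ by $\tau(\xi)=\sum x_i\alpha_i+\sum y_j\beta_j+\sum z_k\gamma_k$. It {\it cuts out} $F$ if it is non negative on $\cK$ and vanishes exactly on $F$. We denote by $X,Y,Z$ the multisets of entries of $x,y,z$. Sums such as $X+Y$ are taken with multiplicities, and an element is {\it simple} if it has multiplicity one.

A form grades $V$ and $\fn$, the basis vectors of $V$ having degrees $x_i+y_j+z_k$. We write $V_d$ for the graded pieces, and we set
$$N_\tau(q)=\sum_{i,j,k}q^{x_i+y_j+z_k}-\sum_{i<i'}q^{x_{i'}-x_i}-\sum_{j<j'}q^{y_{j'}-y_j}-\sum_{k<k'}q^{z_{k'}-z_k}.$$
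The exponents are the values of $\tau$ on the {\it weights} of $V$ and on the {\it roots} of $\fn$, which all belong to $\Lambda$.

The next statement collects known facts. Assertions 1 and 2, and the second order argument for 3, are those of Vergne and Walter \cite{vw}, after Brion \cite{bri} and Ressayre \cite{res}. For facets, the value of the constant term is \cite[Lemma 45]{bv}. We give the proof because we need faces of any dimension.

\begin{prop}\label{basic}
\begin{enumerate}
\item If $\psi$ is regular, the map $E\mapsto E\psi$ is injective on $\fn$.
\item If $V_{<0}\subset\fn\psi$ for some $\psi\in V_0$, then $\tau\ge0$ on $\cK$.
\item Suppose that $\tau$ cuts out a regular face $F$. Then $N_\tau$ has non negative coefficients and no negative exponent, and its constant term is $\dim F+\deg F$. Moreover $F$ lies in the span of the weights of $V_0$, and $-Z$ is a submultiset of $X+Y$.
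\end{enumerate}
\end{prop}

\pf Dots will stand for the analogous terms coming from the second and third factors.

1. For a non zero $E\in\fn$ we have
$$\|E\psi\|^2-\|E^*\psi\|^2=\tr([E^*,E]\rho(\psi))=\sum_{i<i'}|E_{i'i}|^2(\alpha_i-\alpha_{i'})+\cdots>0.$$

2. The action map $\exp(\fn)\times V_{\ge0}\to V$ is submersive at $(1,\psi)$, hence dominant. If $g(\xi)\ne0$, there is a non zero $\exp(\fn)$-invariant polynomial on $V$ whose monomials all have weight $\xi$. It does not vanish identically on $V_{\ge0}$, so $\tau(\xi)\ge0$.

3. Let $\psi$ be regular with $\rho(\psi)\in F$. For $v\in V$ and real $t$, write $\rho(\psi+tv)=\rho(\psi)+t\rho'+t^2\rho(v)$. By the perturbation formula for simple eigenvalues, the value of $\tau$ on the spectrum is
$$2t\,\mathrm{Re}\langle\tau\psi,v\rangle+t^2\Big(\langle\tau v,v\rangle+\sum_{i<i'}\frac{x_i-x_{i'}}{\alpha_i-\alpha_{i'}}|\rho'_{ii'}|^2+\cdots\Big)+O(t^3).$$
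This is non negative, so $\psi\in V_0$.

Now let $v\in V_d$ be orthogonal to $\fn\psi$, with $d<0$. Let $E\in\fn$ be the elementary matrix sending $e_i$ to $e_{i'}$. Then $\rho'_{ii'}=\langle v,E^*\psi\rangle$, which vanishes unless $x_i-x_{i'}=d$. So the coefficient of $t^2$ is at most $d\|v\|^2$, and $v=0$. Hence $V_{<0}\subset\fn\psi$. By 1, $N_\tau$ is the graded dimension of $V/\fn\psi$, which proves the assertions on its coefficients and exponents.

The point $\rho(\psi)$ is a combination of the weights occurring in $\psi$, and regular points span $F$. The $c$ slices of $\psi$ in $\CC^a\ot\CC^b$ are independent because $\gamma_c>0$, and they are homogeneous of degrees $-z_k$. This proves the last two assertions.

It remains to compute the constant term $n_0=\dim V_0-\dim\fn_0$. A Hermitian $E$ with $E\psi=0$ commutes with $\rho(\psi)$. In particular $\rho$ maps $V_0$ into the space of Hermitian triples commuting with $\tau$. In that space, the image of the differential of $\rho|_{V_0}$ at $\psi$ is the orthogonal of $\{E:E\psi=0\}$. When $\psi$ is regular, these $E$ are diagonal.

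It follows that the regular tensors of $V_0$ form a manifold $\Sigma$ of real dimension $2n_0$, and that the rank of $\rho|_\Sigma$ at $\psi$ is $\dim T\psi$. The image $\rho(\Sigma)$ is the regular part of $F$. The critical values form a semialgebraic set of smaller dimension, so there is an integral non critical value $\xi$ in the relative interior of $F$. Its fiber has dimension $2n_0-\dim F$, and the $T$-orbits in this fiber have dimension $\dim F$. Therefore $\deg F=n_0-\dim F$. $\Box$

\medskip Taking $\tau=0$, we see that $PKron_{2,2,2}$ has degree at least $8-3-4=1$. So $\cK$ itself is never stable when $a,b,c\ge2$, and {\it a stable face of dimension $a+b+c-3$ is a facet}.

\subsection{Perturbations of stable faces}

Let $F$ be a regular stable face. Project the weights of $V$ to $\Lambda/\mathrm{span}(F)$, and remove the projections of the roots of $\fn$, with their multiplicities. We call the remaining non zero vectors the {\it normal weights} of $F$. For an additive face they are the weights used in \cite{ak2}, so the next statement contains Theorems 1 and 3 of that paper. Its first part is a version of the usual local description of moment cones.

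\begin{prop}\label{local}
The normal weights have non negative multiplicities, and they generate the image of $\cK$ in $\Lambda/\mathrm{span}(F)$. Let $F'\supset F$ be a face of dimension $\dim F+d$ whose image contains $d+\delta$ normal weights. Then $\deg F'=\delta$. In particular $F'$ is stable if and only if these weights are linearly independent.
\end{prop}

\pf The forms cutting out $F$ make up a non empty open subset $\Omega$ of the space $F^\perp$ of forms vanishing on $F$. Apply Proposition \ref{basic} to a generic $\tau\in\Omega$. It shows that the multiplicities are non negative, and that zero remains with multiplicity $\dim F$. So for every $\tau\in F^\perp$,
\begin{equation}\label{normal}
N_\tau(q)=\dim F+\sum_\eta q^{\tau(\eta)},
\end{equation}
where $\eta$ runs over the normal weights.

Let $\Omega'\subset F^\perp$ be the convex set where all the $\tau(\eta)$ are positive. By Proposition \ref{basic}, $\Omega\subset\Omega'$. A boundary point $\tau$ of $\Omega$ cuts out a larger face, so the constant term of $N_\tau$ exceeds $\dim F$, and $\tau\notin\Omega'$. Hence $\Omega=\Omega'$, and the first assertion follows by duality. For the second one, apply (\ref{normal}) to a form cutting out $F'$. $\Box$

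\medskip We now change the format. For a form cutting out a regular face, consider the multisets
$$R_A=(Y+Z)\setminus(-X),\quad R_B=(X+Z)\setminus(-Y),\quad R_C=(X+Y)\setminus(-Z).$$
Let $\mu_A,\mu_B,\mu_C$ be their minima, with $\min\emptyset=+\infty$. The next lemma combines Proposition \ref{basic} with the lifting of inequalities familiar in polyhedral combinatorics. It generalizes the addition of a column in \cite[Proposition 4]{ak2}.

\begin{lemm}\label{ext}
Suppose that $\tau$ cuts out a regular stable face $F$, and that $\mu_C$ is a simple element of $R_C$. Append $z_{c+1}=-\mu_C$ to $z$. Then the new form cuts out a regular stable face of $PKron_{a,b,c+1}$, of dimension $\dim F+1$.
\end{lemm}

\pf The cone $\cK$ is the face $\gamma_{c+1}=0$ of $\cK'=PKron_{a,b,c+1}$. Since $R_C$ is not empty we have $c<ab$, so some generators of $\cK'$ have $\gamma_{c+1}>0$. Hence there is a least value of $z_{c+1}$ for which the extended form $\tau'$ is non negative on $\cK'$.

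For this value, $\tau'$ cuts out a face $F'$ that contains $F$ and a point with $\gamma_{c+1}>0$. Adding to this point a large multiple of a regular point of $F$, we see that $F'$ is regular. Moreover
$$N_{\tau'}(q)=N_\tau(q)+\sum_{r\in R_C}q^{r+z_{c+1}}.$$
There is no negative exponent, and the constant term is at least $\dim F'>\dim F$. This forces $z_{c+1}=-\mu_C$. The constant term is then $\dim F+1$, so $\dim F'=\dim F+1$ and $\deg F'=0$. $\Box$

\medskip We call this operation a {\it $C$-extension}, and define $A$- and $B$-extensions by symmetry. All three preserve regular stable facets. Under a simple inequality, two of them can be alternated forever.

\begin{lemm}\label{grow}
Suppose that $\tau$ cuts out a regular stable facet, that $\min X=0$ is simple in $X$, that $\mu_C$ is simple in $R_C$, and that $\mu_B+\mu_C>0$. Then the formats $(a,b+t,c+t)$ and $(a,b+t,c+t+1)$ have stable facets for all $t\ge0$. The same holds with $B$ and $C$ exchanged.
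\end{lemm}

\pf Let $\mu=\mu_C$. A $C$-extension removes $\mu$ from $R_C$ and adds $X-\mu$ to $R_B$. The minimum of $R_B$ becomes $-\mu$, and it is simple. A $B$-extension then removes $-\mu$ from $R_B$ and adds $X+\mu$ to $R_C$. Now $\mu$ is again the simple minimum of $R_C$, and all the elements of $R_B$ exceed $-\mu$. So the hypotheses hold again. $\Box$

\subsection{Strongly simplicial facets and long formats}

Given two sequences $x,y$, call $x_i+y_j$ the {\it level} of the box $(i,j)$. A {\it tie} is a pair of boxes $(i,j),(i',j')$ with the same level. Its vector is $e_i+f_j-e_{i'}-f_{j'}\in\ZZ^{a+b}$, defined up to sign. We call $(x,y)$ {\it transverse} if both sequences are strictly increasing and the vectors of the ties are independent. No three boxes then have the same level.

For a transverse pair, number the boxes by increasing levels, and let $-z_k$ be the level of the box $k$. We call $(x,y,z)$ the {\it standard form}. Given $\gamma_1\ge\cdots\ge\gamma_{ab}\ge0$, put $\gamma_k$ in the box $k$. For each tie $(k,k+1)$, move an amount $u_k\in[0,\gamma_k-\gamma_{k+1}]$ from the box $k$ to the box $k+1$. Let $\alpha,\beta$ be the row and column sums of the resulting matrix. The triples $(\alpha,\beta,\gamma)$ so obtained make up one of Manivel's strongly simplicial faces, and the next lemma is \cite[Theorem 2]{ak2}.

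\begin{lemm}\label{standard}
For a transverse pair with $d$ ties, these triples form a regular stable face of $PKron_{a,b,ab}$, of dimension $ab+d$, which is cut out by the standard form. At an integral point of this face, $g=1$ if all the $u_k$ are integers, and $g=0$ otherwise.
\end{lemm}

\pf If $g(\alpha,\beta,\gamma)\ne0$, then $(\alpha,\beta)$ is a weight of $S_\gamma(\CC^a\ot\CC^b)$. So $\alpha,\beta$ are the row and column sums of an integer matrix whose entries are majorized by $\gamma$. By Abel summation the standard form is non negative, and it vanishes only for the matrices described above.

Conversely, if $\gamma$ and the $u_k$ are integral, the triple is a sum of triples $(D,D',1^{|D|})$. Here $D$ is the Young diagram made of the boxes $1,\ldots,k$, or of the boxes $1,\ldots,k-1,k+1$ for a tie $(k,k+1)$, and $D'$ is its conjugate. So $g\ne0$ by the semigroup property. The face is regular of dimension $ab+d$. This is also the constant term of $N_\tau$, so the face is stable. $\Box$

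\begin{prop}\label{long}
Let $2\le a\le b\le c\le ab$. There is a stable facet if $c-b\ge2a-2$, if $a=2$, or if $a=b=c=3$.
\end{prop}

\pf Let $X=\{0,1,\ldots,a-1\}$. Consider the regular stable facets, in formats $(a,b',c')$, with the following property: $-Z$ consists of the $c'$ smallest elements of $X+Y$, and the largest of them, $\ell$, is simple in $X+Y$ and does not belong to $Y$. Then $\mu_B=-\ell$ is simple and $\mu_C>\ell$. So Lemma \ref{grow} gives stable facets in all the formats $(a,b'+t,c'+t)$.

The property holds in the format $(a,2,2a)$, by Lemma \ref{standard} with $Y=\{0,1\}$. Suppose it holds in the format $(a,b',ab')$. After a $B$-extension we get $R_C=\{\ell,\ldots,\ell+a-1\}$. After $r$ further $C$-extensions, with $2\le r\le a$, the property holds in the format $(a,b'+1,ab'+r)$, with $\ell+r-1$ in place of $\ell$. By induction this is true for all $b'\ge2$.

The format $(a,2,2a)$ settles the case $c-b=2a-2$. If $c-b>2a-2$, write $c-b=(a-1)b'+r-1$ with $b'\ge2$ and $2\le r\le a$. The inequality $c\le ab$ gives $b'+1\le b$, as required.

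Finally, take the above facet in the format $(2,2,4)$. Setting $\gamma_4=0$, and then $\gamma_3=0$, gives regular stable facets in the formats $(2,2,3)$ and $(2,2,2)$. For the first one, $X=Y=\{0,1\}$ and $Z=\{0,-1,-1\}$. So $\mu_B=-1$ is simple and $\mu_C=2$, and Lemma \ref{grow} gives the remaining formats with $a=2$. After one $B$-extension, $Y=\{0,1,1\}$ and $\mu_A=-1$ is simple. An $A$-extension then gives the format $(3,3,3)$. $\Box$

\begin{coro}\label{class}
Let $a,b\ge3$. A facet of $PKron_{a,b,ab}$ is stable if and only if its equation is obtained from that of a strongly simplicial facet by permuting the entries of $x$, of $y$ and of $z$.
\end{coro}

\pf A non regular facet is cut out by an equation such as $\alpha_i=\alpha_{i+1}$, where $\alpha_{a+1}=0$. This equation is not of the stated kind. If $i\ge3$, the facet contains $PKron_{2,2,2}$. If $i\le2$, it contains $(1^3,1^3,1^3)$, which has positive degree because the ring of $SL_3^3$-invariants of $(\CC^3)^{\ot3}$ has dimension at least $27-24$. In both cases the facet is not stable.

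For a regular facet, Proposition \ref{basic} gives $-Z=X+Y$. Let $d$ be the number of ties, and $n_x,n_y$ the numbers of pairs of equal entries in $x$ and $y$. The constant term of $N_\tau$ is $ab+d-n_x-n_y$, so stability means that $d=a+b-3+n_x+n_y$.

The weights of $V_0$ span a hyperplane of $\Lambda$, so the vectors of the ties have rank $a+b-3$. Two equal entries of $x$ give $b$ ties with the same vector, and similarly for $y$. Hence $d\ge a+b-3+(b-1)n_x+(a-1)n_y$. So stability is equivalent to $n_x=n_y=0$ and $d=a+b-3$. $\Box$

\subsection{Gluing two faces}

To reach the other formats we glue two strongly simplicial faces, one long in the third factor and the other long in the second. Their relative position is a free parameter $H$. We enlarge the first factor while $H$ is large, and then decrease $H$ until we meet a facet.

\begin{prop}\label{glue}
Let $p\ge3$, $r\ge1$ and $0\le s<rp$, with $s\ne2p$. For all $t\ge0$ and $\epsilon\in\{0,1\}$, there is a stable facet in the format
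$$(3+s,\ p+3r+t,\ 3p+r+1+t+\epsilon).$$
\end{prop}

\pf {\it Step 1: a face of codimension two.} For $H$ large, let
$$X_0=\{0,1,p\},\quad Y_0=\{0,1,\ldots,p-1\},\quad Z_1=\{-H-lp:1\le l\le r\},$$
listed in increasing order. Let $Z_0=-(X_0+Y_0)$ and $Y_1=-(X_0+Z_1)$, listed in decreasing order. Note that $\min Z_0=-(2p-1)$ and $\min Y_1=H$, and that both are simple.

The pair $(X_0,Y_0)$ is transverse. Its $p$ ties are $0+(j+1)=1+j$ for $0\le j\le p-2$, and $p+0=1+(p-1)$. So it defines a face $F_0$ of dimension $4p$ in the format $(3,p,3p)$. The pair $(X_0,Z_1)$ is transverse too, with one tie for each pair of consecutive elements of $Z_1$. So it defines a face $F_1$ of dimension $4r-1$ in the format $(3,3r,r)$.

In the format $(3,p+3r,3p+r)$, consider the form $\tau_H$ given by
$$x=X_0,\qquad y=(Y_0,Y_1),\qquad z=(Z_0,Z_1).$$
Each box of either pair determines a basis tensor of degree zero, whose remaining index is the one attached to that box. Let $\psi\in V_0$ be the sum of these $3p+3r$ tensors. Each $h_k$ with $k\le3p$, and each $f_j$ with $j>p$, occurs in exactly one term of $\psi$.

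Let $e_i\ot f_j\ot h_l$ have negative degree. If $j\le p$, let $k$ be the number of the box $(i,j)$. Then $z_l<z_k$, which forces $l>k$, and our tensor is the image of $\psi$ by the element of $\fn$ sending $h_k$ to $h_l$. If $j>p$, then $l>3p$ because $H$ is large, and the same argument applies with the last two factors exchanged. So $V_{<0}\subset\fn\psi$, and $\tau_H$ cuts out a face.

Take regular points $(\alpha^0,\beta^0,\gamma^0)\in F_0$ and $(\alpha^1,\beta^1,\gamma^1)\in F_1$, the second one being small. The sum of two corresponding tensors has moment
$$(\alpha^0+\alpha^1,(\beta^0,\beta^1),(\gamma^0,\gamma^1)),$$
which is a regular point of our face. This linear map is injective, since on $F_1$ the pair $(\beta^1,\gamma^1)$ determines the amounts $u_k$, hence $\alpha^1$. So the face has dimension at least $4p+4r-1$. For large $H$ this number is the constant term of $N_{\tau_H}$. By Proposition \ref{basic}, the face is stable and has exactly this dimension.

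\smallskip{\it Step 2: enlarging the first factor.} For large $H$, the $rp$ smallest elements of $R_A$ are those of $Y_0+Z_1=\{-H-rp,\ldots,-H-1\}$, and they are simple. So we can perform $s$ successive $A$-extensions. They add to $X$ the set
$$X_1=\{H+rp-s+1,\ldots,H+rp\},$$
whose elements are at least $H+2$. We keep the notation $\tau_H$ for the extended form. For large $H$, it cuts out a regular stable face of codimension two in $\Lambda$. Some face $F$ occurs for arbitrarily large values of $H$. Since $\tau_H$ is affine in $H$, it vanishes on $F$ for every $H$.

\smallskip{\it Step 3: decreasing $H$.} For each normal weight $\eta$ of $F$, the affine function $\tau_H(\eta)$ is a positive constant or has positive slope. The weights of $V$ with positive slope are of three kinds.
\begin{itemize}
\item Those of $X_0+Y_1+Z_0$. Their minimum is $H-(2p-1)$, attained once.
\item Those of $X_1+Y_1+Z_1$, if $s>0$. Their minimum is $H-(s-1)$, attained once.
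\item Those of $X_1+Y+Z_0$. For $H\ge0$ they exceed $H-(2p-1)$.
\end{itemize}
The roots with positive slope belong to $X_1-X_0$ or $Y_1-Y_0$, and they are at least $H-p+1$.

Now fix $H=\max(2p-1,s-1)$. Since $s\ne2p$, exactly one of the above weights vanishes, and it is not cancelled by a root. So $\tau_H$ vanishes on one normal weight and is positive on the others. By Proposition \ref{local}, it cuts out a regular stable facet in the format $(3+s,p+3r,3p+r)$.

\smallskip{\it Step 4: enlarging the other factors.} The multiset $R_C$ is obtained from $(X_0+Y_1)\cup(X_1+Y)$ by removing $H+p,\ldots,H+rp$. The elements of $Y_1$ other than $H$ are at least $H+p-1\ge H+2$. So the two smallest elements of $R_C$ are $H$ and $H+1$, and both are simple.

The multiset $R_B$ is contained in $(X_0+Z_0)\cup(X_1+Z)$, so $\mu_B\ge-H$. After one $C$-extension, $\mu_B=-H$, and $\mu_C=H+1$ is simple. Lemma \ref{grow} concludes the proof. $\Box$

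\medskip\noindent{\it Proof of Theorem \ref{main}, apart from the small cubic formats.} Consider a format $(w,u,v)$ with $w\ge3$ and $u\le v$. Set
$$k=\Big\lfloor\frac{v-u-1}2\Big\rfloor\ge-1,\qquad r=\Big\lfloor\frac{u-k}4\Big\rfloor,\qquad p=r+k.$$
Then $p+3r\le u$ and $v-u=2(p-r)+1+\epsilon$ with $\epsilon\in\{0,1\}$. Moreover
$$8r\ge3u-v-5,\qquad 8p\ge3v-u-12.$$
There is a stable facet as soon as
\begin{equation}\label{enough}
r\ge5\qquad\text{and}\qquad w-3<rp.
\end{equation}
Indeed, if $w-3\ne2p$ we apply Proposition \ref{glue} with $s=w-3$. If $w-3=2p$ we apply it to $(p-1,r-1)$, which is allowed because $p\ge4$ and $2p<4(p-1)$.

By Proposition \ref{long} we may suppose that $a\ge3$ and $c\le b+2a-3$.

If $c\le3b-38$, take $(w,u,v)=(a,b,c)$. Then $r\ge5$ and $b\ge19$, so $rp\ge5(b-6)/4>b-3\ge a-3$. Thus (\ref{enough}) holds.

If $c\ge3b-37$ and $c\ge200$, then $b\le a+17$ and $c\le3a+14$, so $a\ge62$. Take $(w,u,v)=(c,a,b)$. Then $8r\ge2a-22\ge102$, so $r\ge13$, and
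$$8(rp-c+3)\ge13(3b-a-12)-8(b+2a-6)=31b-29a-108>0.$$
Thus (\ref{enough}) holds again. $\Box$

\subsection{Cubic formats}

The cases $n=2,3$ are in Proposition \ref{long}, so the next statement completes the proof of Theorem \ref{main}.

\begin{prop}\label{cubic}
For $n\ge5$, the cone $PKron_{n,n,n}$ has a stable facet.
\end{prop}

\pf Let $m=n-3\ge2$. In the format $(m+3,m+1,m+1)$, take
$$x=(2m,2m-1,\ldots,m,0,1),\quad y=(-m,m-1,m-2,\ldots,0),\quad z=(0,-1,\ldots,-m).$$
Each sequence has distinct entries, which we use as labels for the basis vectors. In particular $\rho(\psi)$ is diagonal for all $\psi\in V_0$. The basis tensors of degree zero are
$$(0,j,-j),\ (1,j,-j-1)\ \ (0\le j<m),\qquad(m,0,-m),\qquad(m+k,-m,-k)\ \ (0\le k\le m).$$
Taken in this order, each one involves a new basis vector. So their $3m+2$ weights are independent.

Let $\psi\in V_0$ have squared coefficients $u_j,v_j,\varepsilon,w_k>0$ on these tensors. We claim that $\psi$ can be chosen regular. Put $\beta'_j=u_j+v_j$ for $0\le j<m$, and $\gamma'_k=u_k+v_{k-1}$ for $0\le k\le m$, with $u_m=v_{-1}=0$. The map $(u,v)\mapsto(\beta',\gamma')$ is an isomorphism onto the space of pairs with the same sum $M$. For $u_j=m-j$ and $v_j=j+1$, both sequences are constant. After a small perturbation, $\beta'$ is strictly increasing and $\gamma'$ is strictly decreasing. Then
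$$\sum v_j=\sum k\gamma'_k-\sum j\beta'_j<\frac{mM}2-\frac{(m-1)M}2=\frac M2,$$
so $\sum v_j<\sum u_j$. Now take $w_k=W+k\varepsilon'$, with $W$ large and $0<\varepsilon<\varepsilon'$ small. The three components of $\rho(\psi)$ are then strictly decreasing, which proves the claim.

The number of weights of negative degree is $m^2+2(m+1)+\binom{m+1}2$. The sequences $x,y,z$ have respectively $\binom{m+1}2+2(m+1)$, $\binom m2$ and $\binom{m+1}2$ inversions. So $\dim\fn_{<0}=\dim V_{<0}$. By the first two assertions of Proposition \ref{basic}, our form cuts out a face. Varying $\psi$, we see that this face is regular of dimension at least $3m+2$, which is the constant term of $N_\tau$. So it is a stable facet.

The two smallest elements of $R_C$ are $-m$ and $1-m$, and they are simple. So two $C$-extensions are possible. After these, the two smallest elements of $R_B$ are also $-m$ and $1-m$, and they are simple. Two $B$-extensions lead to the format $(n,n,n)$. $\Box$

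\medskip\noindent{\bf Example.} For $n=5$ we get the stable facet
$$4\alpha_1+3\alpha_2+2\alpha_3+\alpha_5+\beta_2+2\beta_4+\beta_5+2\gamma_4+\gamma_5=2\beta_1+\gamma_2+2\gamma_3.$$

\medskip\noindent{\it Proof of Theorem \ref{count}.} Let $k=m-3\ge2$, and let $x^0$ be any ordering of the set $\{0,1,k,k+1,\ldots,2k\}$. Among the differences $x^0_i-x^0_j$, the value $-2k$ occurs once, each of $-2k+1,\ldots,-k-1$ occurs twice, and $-k$ occurs three times.

The cone $PKron_{m,m,1}$ is defined by $\alpha=\beta$. It is regular and stable of dimension $m$, and it is cut out by every form $(x,-x,0)$. Let $x$ vary in a small open set, close to $x^0$, on which the non zero differences are distinct and keep the same order. Let $d_1(x)\le d_2(x)\le\cdots$ be the elements of $R_C$, considered as linear functions of $x$. After $2k$ successive $C$-extensions we get a form $\tau_x$, linear in $x$. It cuts out a regular stable face of dimension $m+2k$ in the format $(m,m,2k+1)$, and
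$$N_{\tau_x}(q)=m+2k+\sum_{l\le2k,\ l'>l}q^{d_{l'}(x)-d_l(x)}.$$
Some face $F$ occurs for a set of values of $x$ that spans $\RR^m$. So $\tau_x$ vanishes on $F$ for all $x$, and its values on the normal weights are the above exponents.

At $x^0$ these exponents are non negative, and exactly $k+1$ of them vanish. Label the coordinates of $x$ by the entries of $x^0$. The vanishing of these $k+1$ linear functions is equivalent to
$$x_{j+1}-x_j=x_1-x_0\quad(k\le j<2k),\qquad x_{2k}-x_k=x_k-x_0,$$
and these equations are independent. By Proposition \ref{local}, $\tau_{x^0}$ cuts out a stable face of dimension $m+3k+1=2m+(2k+1)-3$, that is, a facet. A facet determines $x^0$ up to an increasing affine transformation. So the $m!$ orderings give distinct facets.

For $n\ge5$ and $m=\lfloor(n+5)/2\rfloor$, the cone $PKron_{m,m,2m-5}$ is a face of $PKron_{n,n,n}$. Hence the latter has at least $m!$ facets. On the other hand, each of its regular facets is determined by $3n-3$ of the $n^3$ weights of $V$, and it has at most $3n$ other facets. So it has at most $n^{9n}$ facets. $\Box$

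\section{Non saturated facets}

\subsection{The group of a facet}

Let $F$ be the face defined by a transverse pair. By Lemma \ref{standard}, the lattice $L_F$ is defined by the integrality of $\gamma$ and of the $u_k$. So $\Gamma_F$ is the torsion subgroup of the quotient $Q$ of $\ZZ^{a+b}$ by the vectors of the ties.

A tie is an equality $x_i-x_{i'}=y_j-y_{j'}$. We picture it as an edge joining the rows $i$ and $i'$, labelled by $f_j-f_{j'}$. If this graph is connected, a spanning tree eliminates all the $e_i$ but one. Then $Q$ is the direct sum of $\ZZ$ and of the quotient of $\ZZ^b$ by the sums of the labels around the cycles. We will prescribe these cycles.

Fix $h\ge1$ and let $D=2^h$. We call $0,1,2,4,\ldots,D$ the {\it small} columns, and we index the vectors $f$ by the values of $y$. The lattice
$$M=\Big\{\sum_{y\text{ small}}c_yf_y\ :\ c_y\in\ZZ,\ \sum c_y=\sum c_yy=0\Big\}$$
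has the basis $\pi_j=f_{2^j}-2f_{2^{j-1}}+f_0$, for $1\le j\le h$, and $\ZZ^{h+2}/M\simeq\ZZ^2$. A non zero $\sigma\in M$ can be written as $\sum_{t=1}^{N}(f_{y'_t}-f_{y_t})$, with $\sum y_t=\sum y'_t$. We denote by $N(\sigma)$ the least such $N$.

\begin{prop}\label{group}
Let $\sigma_1,\ldots,\sigma_h$ generate a sublattice $M'\subset M$ of finite index. There is a strongly simplicial facet $F$ with $\Gamma_F\simeq M/M'$, for which $b=h+4$ and $a=O(\sum N(\sigma_i))$.
\end{prop}

\pf Let $K=3+\max N(\sigma_i)$, $U=KD$ and $W=KU$. Let $Y$ consist of the small columns, together with $U$ and $W$. The set $X$ will be made of $h+2$ clusters, each of which carries exactly one cycle of ties.

The first cluster is $\{0,D,\ldots,(K-1)D\}$. The only differences of columns between $D$ and $(K-1)D$ are $D-0$ and $U-D=(K-1)D$. So the ties form one cycle, whose relation expresses $f_U$ in terms of $f_D$ and $f_0$.

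The second cluster is $\{0,U,\ldots,(K-1)U\}$. In the same way its ties form one cycle, whose relation expresses $f_W$ in terms of $f_U$ and $f_0$.

For each $\sigma=\sigma_i$, with $N=N(\sigma)$, we take as a cluster the vertices of the closed walk on $\ZZ$ that starts at $0$ and has steps
$$U-y_1,\ldots,U-y_N,\quad W,\quad W-U,\quad y'_1-U,\ldots,y'_N-U,\quad-W,\quad U-W.$$
Each vertex has the form $iU+lW-e$ with $0\le e\le ND$, where $(i,l)$ runs through
\begin{equation}\label{hex}
(0,0),\ldots,(N,0),\ (N,1),\ (N-1,2),\ldots,(-1,2),\ (-1,1).
\end{equation}
Each difference of columns has the form $i_0U+l_0W+e_0$, where $|e_0|\le D$ and $(i_0,l_0)$ is one of $0$, $\pm(1,0)$, $\pm(0,1)$, $\pm(-1,1)$.

Suppose that a difference of two vertices equals such a difference of columns. Since $(N+1)D<U$, we get $\Delta i-i_0=-K(\Delta l-l_0)$. Since $|\Delta i-i_0|\le N+2<K$, this gives $(\Delta i,\Delta l)=(i_0,l_0)$. Two distinct points of (\ref{hex}) differ by one of these vectors only when they are cyclically consecutive. Hence the $2N+4$ vertices are distinct, and the ties are exactly the steps of the walk, each counted once. Their labels add up to $\sigma$.

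Now translate the clusters so that they follow one another, with gaps equal to $W$. Since $W$ is the largest difference of columns, each gap creates one tie, and there is no other tie between clusters. So the graph is connected, and it has $a+h+1=a+b-3$ edges. The relations of the first two cycles eliminate $f_U$ and $f_W$, and we get
$$Q\simeq\ZZ\oplus\ZZ^{h+2}/M'\simeq\ZZ^3\oplus M/M'.$$
As $Q$ has rank three, the $a+b-3$ ties are independent. So the pair is transverse and defines a facet, with $\Gamma_F\simeq M/M'$. Finally $a=2K+\sum(2N(\sigma_i)+4)$. $\Box$

\subsection{Prescribing the period}

\noindent{\it Proof of Theorem \ref{arith}.} Every finite abelian group is a quotient of some $\ZZ^h$, so the first assertion follows from Proposition \ref{group}.

For the second one, write $m=\sum_{j=1}^h\epsilon_j2^{j-1}$ in base two, and take
$$\sigma_j=\pi_{j+1}-2\pi_j\quad(1\le j<h),\qquad\sigma_h=\sum_{j=1}^h\epsilon_j\pi_j.$$
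Then $M/M'\simeq\ZZ/m\ZZ$. Moreover $N(\sigma_j)\le6$ for $j<h$, and $N(\sigma_h)\le2h$. So $a$ and $b$ are $O(\log m)$.

A generator of $\Gamma_F$ is represented by an integral vector which is a combination of the vectors of the ties, with rational coefficients $u_l\in[0,1)$. The numbers $ku_l$ are all integers exactly when $m$ divides $k$. Let $\xi$ be the point of $F$ defined by these amounts and by $\gamma=(ab,ab-1,\ldots,1)$. It is a triple of partitions of size $O(\log^4m)$, and Lemma \ref{standard} gives the stated values of $g(k\xi)$. $\Box$

\end{document}
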